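\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rvec}{{\mathbf r}}
\newcommand{\nvec}{{\mathbf n}}
\newcommand{\svec}{{\mathbf s}}
\newcommand{\bvec}{{\mathbf b}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\mwsat}{w}

\title{Weak saturation of multipartite hypergraphs by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A spanning subgraph of a hypergraph $F$ is \emph{weakly $H$-saturated} in $F$ if its missing edges can be restored one at a time so that each of them completes a copy of $H$. Bulavka, Tancer and Tyomkyn found the least size of such a subgraph when $F$ and $H$ are complete $d$-partite $q$-uniform hypergraphs and the copies of $H$ are directed. Their lower bound, like its recent generalization by Terekhov, is proved in the colorful exterior algebra.

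We give an elementary proof of their theorem for all values of the parameters. The lower bound takes half a page. In the spirit of Blokhuis's proof of the two families theorem, we attach a product of explicit polynomials of degree at most one to every edge, note that the missing edges receive linearly independent products, and count monomials. The same method gives short proofs of Terekhov's general lower bound and of the asymptotic formula for the weak saturation number of complete $d$-partite $d$-uniform hypergraphs in the clique.
\end{abstract}

\section{Introduction}

Consider two $q$-uniform hypergraphs, or \emph{$q$-graphs}, $F$ and $H$, each viewed as its set of edges. For $G\subseteq F$, an enumeration $e_1,\dots,e_k$ of $F\setminus G$ is a \emph{saturating sequence} if every $e_j$ lies in a copy of $H$ inside $G\cup\{e_1,\dots,e_j\}$. When such an enumeration exists, $G$ is \emph{weakly $H$-saturated} in $F$. The least possible size of such a $G$ is the \emph{weak saturation number} $\wsat(F,H)$, abbreviated to $\wsat(n,H)$ if $F$ is the clique on $n$ vertices.

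The notion goes back to Bollob\'as~\cite{Bol}. His conjecture on the case of two cliques was proved by Frankl~\cite{Fra} and by Kalai~\cite{Kal84,Kal85}; see also Lov\'asz~\cite{Lov}. For two complete $d$-partite $d$-graphs, Alon~\cite{Alon} treated the directed problem, in which the number of vertices that a copy of $H$ takes from each class is prescribed, and Moshkovitz and Shapira~\cite{MS} treated the undirected one. All of these lower bounds ultimately rest on linear algebra.

Our subject is the directed problem for $d$-partite $q$-graphs with any $d\geq q$. Let $\nvec=(n_1,\dots,n_d)$ and $\rvec=(r_1,\dots,r_d)$ be integer vectors, and let $N=N_1\sqcup\dots\sqcup N_d$ with $|N_i|=n_i$. The edges of $K^q_\nvec$ are the $q$-subsets of $N$ having at most one vertex in each class $N_i$. A copy of $K^q_\rvec$ in $K^q_\nvec$ is \emph{directed} if it has exactly $r_i$ vertices in $N_i$ for every $i$. We write $\mwsat(K^q_\nvec,K^q_\rvec)$ for the least size of a subgraph of $K^q_\nvec$ that has a saturating sequence using only directed copies of $K^q_\rvec$. The main theorem of Bulavka, Tancer and Tyomkyn~\cite{BTT} evaluates this number.

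\begin{theorem}[\cite{BTT}]\label{t:main}
Let $d\geq q\geq 2$, and let $1\leq r_i\leq n_i$ for all $i\in[d]$. Then
\[
\mwsat(K^q_\nvec,K^q_\rvec)=\sum_{I\in\binom{[d]}{q}}\prod_{i\in I}n_i-\sum_{I\in\binom{[d]}{\leq q}}\prod_{i\in I}(n_i-r_i).
\]
\end{theorem}

The proof of the lower bound in~\cite{BTT} takes place in the exterior algebra of $\R^N$. It requires an orthonormal basis that is generic within each class, a calculus of left interior products and their signs, and a computation of the supports of suitable elements in the kernel of a projection. Terekhov~\cite{Ter} recently extended this technique to unions of tensor products of cliques and to families of patterns. We know of no other proof for $d>q$.

We prove Theorem~\ref{t:main} without any of these tools. The second sum in the theorem is the number of monomials in a certain space of polynomials, and the edges of a saturating sequence give linearly independent members of that space. Beyond the notion of dimension, we use only that a triangular matrix with non-zero diagonal is invertible.

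The closest earlier argument is Blokhuis's proof~\cite{Blo}, by resultants, of the two families theorems of Bollob\'as, Frankl and Alon. We take from it the idea of encoding a set by the coefficients of a polynomial vanishing on that set, and for $d=q$ our proof is essentially a special case of his. Moshkovitz and Shapira~\cite{MS} mention that their first proof also used resultants. Products of linear forms were attached to edges by Chakraborti, Cho, Kim and Kim~\cite{CCKK} in two other weak saturation problems. There the dimension count bounds the number of edges present, through a lemma of Balogh, Bollob\'as, Morris and Riordan~\cite{BBMR}, whereas ours bounds the number of edges missing. What we add is an observation that settles $d>q$: if all constant terms are fixed to be $1$, then edges meeting different $q$-tuples of classes share monomials, and the total number of monomials is exactly the one required.

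The method also applies when the host is a clique. The asymptotic formula below was obtained in~\cite{BTT} by a tensoring argument from the theorem of Moshkovitz and Shapira. We prove it directly, with explicit bounds.

\begin{theorem}\label{t:clique}
Let $d\geq2$, $1\leq r_1\leq\dots\leq r_d$ and $n\geq r:=r_1+\dots+r_d$. Then
\[
\binom nd-\binom{n-r_1+1}{d}\leq\wsat(n,K^d_\rvec)\leq\binom nd-\binom{n-r_1+1}{d}+\binom r2\binom{n-2}{d-2}.
\]
In particular, $\wsat(n,K^d_\rvec)=\frac{r_1-1}{(d-1)!}n^{d-1}+O(n^{d-2})$ for fixed $\rvec$.
\end{theorem}

Section~\ref{sec:upper} contains the upper bound in Theorem~\ref{t:main}, for which we use the construction of~\cite{BTT}. Section~\ref{sec:algebra} records the one fact from linear algebra that we need, and Section~\ref{sec:lower} proves the lower bound. These three sections form a complete proof of Theorem~\ref{t:main}. In Section~\ref{sec:other} we prove Theorem~\ref{t:clique} and Terekhov's lower bound.

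\paragraph*{Notation.}
We put $[n]=\{1,\dots,n\}$, and write $\binom{X}{q}$ and $\binom{X}{\leq q}$ for the families of subsets of $X$ with exactly $q$ and at most $q$ elements. Empty products equal $1$. Throughout we take $N=[n]$, so that vertices are distinct non-zero real numbers. The \emph{type} of $R\subseteq N$ is the vector $(|R\cap N_1|,\dots,|R\cap N_d|)$, and $K^q_\nvec[R]$ is the subgraph induced on $R$. The first sum in Theorem~\ref{t:main} is $|K^q_\nvec|$. For the second we write
\[
D:=\sum_{I\in\binom{[d]}{\leq q}}\prod_{i\in I}m_i,\qquad\text{where } m_i:=n_i-r_i.
\]
In Sections~\ref{sec:upper}--\ref{sec:lower} all saturating sequences refer to directed copies of $K^q_\rvec$ in $K^q_\nvec$.

\section{Theorem~\ref{t:main}: the upper bound}\label{sec:upper}

Theorem~\ref{t:main} says that the longest saturating sequence has exactly $D$ edges. For both bounds it is convenient to restate the definition in terms of vertex sets.

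\begin{lemma}\label{l:sets}
Distinct edges $e_1,\dots,e_k\in K^q_\nvec$ form a saturating sequence of $G=K^q_\nvec\setminus\{e_1,\dots,e_k\}$ if and only if there are sets $R_1,\dots,R_k\subseteq N$ of type $\rvec$ such that
\begin{equation}\label{e:skew}
e_j\subseteq R_j\ \text{ for all } j,\qquad\text{and}\qquad e_\ell\not\subseteq R_j\ \text{ for all } \ell>j.
\end{equation}
\end{lemma}

\begin{proof}
A directed copy of $K^q_\rvec$ with vertex set $R$ is contained in $K^q_\nvec[R]$ and has equally many edges. Hence the directed copies are precisely the $q$-graphs $K^q_\nvec[R]$ with $R$ of type $\rvec$. Such a copy contains $e_j$ if and only if $e_j\subseteq R$. It lies in $G\cup\{e_1,\dots,e_j\}$ if and only if none of $e_{j+1},\dots,e_k$ is a subset of $R$.
\end{proof}

\begin{lemma}\label{l:upper}
There is a saturating sequence with $D$ edges.
\end{lemma}

\begin{proof}
Fix a set $R$ of type $\rvec$ and a vertex $w_i\in R\cap N_i$ for each $i$. There are exactly $D$ sets $S\subseteq N\setminus R$ with at most $q$ vertices and at most one vertex in each class. List them as $S_1,\dots,S_D$ in order of non-decreasing size. Extend $S_j$ to an edge $e_j$ by adding the vertices $w_i$ of $q-|S_j|$ classes that $S_j$ misses, which is possible as $d\geq q$. The set
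\[
R_j:=\bigl(R\setminus\{w_i\colon S_j\cap N_i\neq\emptyset\}\bigr)\cup S_j
\]
has type $\rvec$ and contains $e_j$. Moreover $e_j\setminus R=R_j\setminus R=S_j$. So the edges $e_j$ are distinct, and $e_\ell\subseteq R_j$ implies $S_\ell\subseteq S_j$, which forces $\ell\leq j$. Thus~\eqref{e:skew} holds.
\end{proof}

\section{Algebraic background}\label{sec:algebra}

We need only the standard triangular criterion; see, for example,~\cite{BF}.

\begin{lemma}\label{l:triangular}
Let $g_1,\dots,g_k$ be real functions on a set $X$, and let $a_1,\dots,a_k\in X$. If the matrix $(g_\ell(a_j))_{j,\ell\in[k]}$ is triangular with non-zero diagonal entries, then $g_1,\dots,g_k$ are linearly independent.
\end{lemma}

\begin{proof}
A linear dependence among the functions would give one among the columns of this matrix, which is invertible.
\end{proof}

\section{Theorem~\ref{t:main}: the lower bound}\label{sec:lower}

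\begin{lemma}\label{l:lower}
Every saturating sequence has at most $D$ edges.
\end{lemma}

\begin{proof}
Take variables $x_{i,h}$ for $i\in[d]$ and $h\in[m_i]$. For a vertex $v\in N_i$ and an edge $e\in K^q_\nvec$ define
\[
f_v:=1+v\,x_{i,1}+v^2x_{i,2}+\dots+v^{m_i}x_{i,m_i}\qquad\text{and}\qquad f_e:=\prod_{v\in e}f_v.
\]
The $q$ vertices of $e$ lie in different classes, so $f_e$ is a linear combination of the monomials
\[
\prod_{i\in I}x_{i,h_i},\qquad\text{where } I\in\binom{[d]}{\leq q}\text{ and } h_i\in[m_i]\text{ for } i\in I.
\]
There are exactly $D$ such monomials.

Let $R\subseteq N$ have type $\rvec$, so that $|N_i\setminus R|=m_i$. Define a point $a_R=(a_{i,h})$ by expanding, for each $i\in[d]$,
\begin{equation}\label{e:point}
\prod_{u\in N_i\setminus R}\Bigl(1-\frac tu\Bigr)=1+a_{i,1}t+a_{i,2}t^2+\dots+a_{i,m_i}t^{m_i}.
\end{equation}
For $v\in N_i$, the number $f_v(a_R)$ is the value of~\eqref{e:point} at $t=v$, which is zero exactly when $v\notin R$. Therefore
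\begin{equation}\label{e:test}
f_e(a_R)\neq0\quad\Longleftrightarrow\quad e\subseteq R.
\end{equation}

Now let $e_1,\dots,e_k$ be a saturating sequence, with sets $R_1,\dots,R_k$ as in Lemma~\ref{l:sets}. By~\eqref{e:skew} and~\eqref{e:test}, the value $f_{e_\ell}(a_{R_j})$ is non-zero for $\ell=j$ and zero for $\ell>j$. By Lemma~\ref{l:triangular}, the polynomials $f_{e_1},\dots,f_{e_k}$ are linearly independent. They lie in the span of $D$ monomials, so $k\leq D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A subgraph with a saturating sequence of length $k$ has $|K^q_\nvec|-k$ edges. By Lemmas~\ref{l:upper} and~\ref{l:lower}, the largest possible $k$ is $D$.
\end{proof}

\begin{remark*}
Two obvious ways of using Alon's results~\cite{Alon} fall short when $d>q$. His two families theorem, applied to the pairs $(N\setminus R_j,e_j)$, gives $k\leq\prod_{i\in[d]}(m_i+1)$, which also counts monomials of degree above $q$. Treating each $q$-tuple of classes separately gives $k\leq\sum_{|I|=q}\prod_{i\in I}(m_i+1)$, which counts monomials of degree below $q$ several times. For triangles in $K_{2,2,2}$ these bounds are $8$ and $12$, while $D=7$.
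\end{remark*}

\section{Weak saturation in other hosts}\label{sec:other}

\subsection{The clique.}

Here a copy of $K^d_\rvec$ may have its parts anywhere, and we replace the product by a determinant. This is a wedge product written in coordinates, and for $d=2$ the resulting lower bound is the one given by Kalai's hyperconnectivity matroid~\cite{Kal85}.

\begin{proof}[Proof of Theorem~\ref{t:clique}]
Let $H$ be a copy of $K^d_\rvec$ with parts $A_1,\dots,A_d\subseteq[n]$, where $|A_i|=r_i$. The polynomials $p_i(t):=\prod_{u\in[n]\setminus A_i}(t-u)$ have degree at most $n-r_1$. For a $d$-set $e=\{v_1<\dots<v_d\}\subseteq[n]$ put
\[
g_H(e):=\det\bigl(p_i(v_h)\bigr)_{i,h\in[d]}.
\]
The entry $p_i(v_h)$ is non-zero exactly when $v_h\in A_i$, so each column has at most one non-zero entry. Hence $g_H(e)\neq0$ if and only if $e$ has one vertex in each part, that is, $e\in H$. The determinant is multilinear and alternating in its rows, so $g_H$ is a linear combination of the $\binom{n-r_1+1}{d}$ functions
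\[
e\mapsto\det\bigl(v_h^{\,b_i}\bigr)_{i,h\in[d]},\qquad 0\leq b_1<\dots<b_d\leq n-r_1.
\]
If $e_1,\dots,e_k$ is a saturating sequence and $e_j$ completes the copy $H_j$, then $g_{H_j}(e_\ell)$ is non-zero for $\ell=j$ and zero for $\ell>j$. Lemma~\ref{l:triangular} gives $k\leq\binom{n-r_1+1}{d}$, which is the lower bound.

For the upper bound fix $A\subseteq Z\subseteq[n]$ with $|A|=r_1-1$ and $|Z|=r$. Let $G$ consist of the $d$-sets that meet $A$ or have at least two vertices in $Z$. There are $\binom nd-\binom{n-r_1+1}{d}$ sets of the first kind and at most $\binom r2\binom{n-2}{d-2}$ of the second. Add the missing edges $e$ in order of non-increasing $|e\cap Z|$. Each of them can be written as $e=\{v_1,\dots,v_d\}$ with $v_1\notin A$ and $v_2,\dots,v_d\notin Z$. Choose disjoint sets $Z_2,\dots,Z_d\subseteq Z\setminus(A\cup\{v_1\})$ with $|Z_i|=r_i-1$, and consider the copy of $K^d_\rvec$ with parts
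\[
A\cup\{v_1\},\quad Z_2\cup\{v_2\},\quad\dots,\quad Z_d\cup\{v_d\}.
\]
It contains $e$. Each of its other edges meets $A$ or has more vertices in $Z$ than $e$ has, and so is already present. Thus $G$ is weakly $K^d_\rvec$-saturated.
\end{proof}

\subsection{Unions of tensor products of cliques.}

We compare vectors coordinatewise. Let $\cS$ and $\cR$ be non-empty finite subsets of $\mathbb Z_{\geq0}^d$ with $\svec\leq\rvec\leq\nvec$ for all $\svec\in\cS$ and $\rvec\in\cR$. Let $K^\cS_\nvec$ be the hypergraph of all subsets of $N$ whose type belongs to $\cS$. Define $\mwsat(K^\cS_\nvec,K^\cS_\cR)$ as before, except that each added edge must now complete $K^\cS_\nvec[R]$ for some set $R$ whose type belongs to $\cR$.

The \emph{type} of a monomial in the variables $x_{i,h}$ is the vector whose $i$-th entry is its total degree in $x_{i,1},x_{i,2},\dots$. Let ${\downarrow}\cS$ be the set of all $\bvec\in\mathbb Z_{\geq0}^d$ with $\bvec\leq\svec$ for some $\svec\in\cS$. Let $M(\rvec)$ be the set of monomials with type in ${\downarrow}\cS$ that involve only variables $x_{i,h}$ with $h\leq n_i-r_i$.

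\begin{proposition}[Terekhov~\cite{Ter}]\label{p:general}
We have
\[
\mwsat(K^\cS_\nvec,K^\cS_\cR)\geq|K^\cS_\nvec|-\Bigl|\bigcup_{\rvec\in\cR}M(\rvec)\Bigr|.
\]
\end{proposition}

\begin{proof}
A saturating sequence $e_1,\dots,e_k$ comes with sets $R_1,\dots,R_k$ whose types lie in $\cR$ and which satisfy~\eqref{e:skew}. Put $f_v:=1+\sum_{h=1}^{n_i}v^hx_{i,h}$ for $v\in N_i$, and $f_e:=\prod_{v\in e}f_v$. Define $a_R$ by expanding the left-hand side of~\eqref{e:point}, with $a_{i,h}=0$ for $h>|N_i\setminus R|$. Then~\eqref{e:test} holds as before.

Let $M:=\bigcup_{\rvec\in\cR}M(\rvec)$. For $e\in K^\cS_\nvec$, every monomial of $f_e$ has type in ${\downarrow}\cS$. If such a monomial is not in $M$, then for each $\rvec\in\cR$ it contains a variable $x_{i,h}$ with $h>n_i-r_i$, so it vanishes at every point $a_{R_j}$. Deleting these monomials from $f_{e_1},\dots,f_{e_k}$ therefore leaves the triangular matrix $(f_{e_\ell}(a_{R_j}))$ unchanged. By Lemma~\ref{l:triangular} we obtain $k$ linearly independent polynomials in the span of $M$, so $k\leq|M|$.
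\end{proof}

The bound is stated in~\cite[Theorem~2.1]{Ter} as an alternating sum. That form follows by inclusion--exclusion, since an intersection of sets $M(\rvec)$ is the set $M(\cdot)$ of their coordinatewise maximum, and
\[
|M(\rvec)|=\sum_{\bvec\in{\downarrow}\cS}\ \prod_{i\colon b_i\neq0}\binom{n_i-r_i+b_i-1}{b_i}.
\]
Terekhov also shows that equality holds if $\cR$ has a least element or $\cS$ has a greatest element. We do not reprove that part.

\end{document}
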